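\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\tw}{\operatorname{tw}}
\newcommand{\St}{S_n^{(3)}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\begin{document}
\title{Exponential Ramsey numbers against stars}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\St$ be the $3$-graph formed by all $\binom n2$ triples through one vertex of an $(n+1)$-set. For every fixed $3$-graph $H$, the Ramsey number $r(H,\St)$ is at most $2^{O(n)}$. We determine exactly when this bound is attained. We show that $r(H,\St)=2^{\Theta(n)}$ unless the pairs of $H$ admit a certain labeling by binary words, in which case $r(H,\St)\le 2^{n/\log\cdots\log n}$, with the number of logarithms depending on $H$. This dependence is necessary: for every $k$ we construct a fixed $3$-graph whose Ramsey number is $2^{o(n)}$ but larger than $2^{n/\log_{(k)}n}$, where $\log_{(k)}$ is the $k$-fold logarithm. Thus infinitely many different growth rates occur just below the exponential one.
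\end{abstract}

\section{Introduction}

For $3$-uniform hypergraphs ($3$-graphs) $G$ and $H$, the Ramsey number $r(G,H)$ is the least $N$ such that every red/blue coloring of the triples of an $N$-set has a red $G$ or a blue $H$. A basic aim of the subject is to read off the growth of these numbers from the structure of the hypergraphs. For instance, Gishboliner, Hajebi and Li \cite{GHL} recently determined when $r(H,K_n^{(3)})$ is polynomial, and Conlon, He, Nie and Post \cite{CHNP} gave conditions for quasipolynomial and for stretched-exponential growth.

Stars were brought into this theory by Fox and He \cite{FH}, who proved
\begin{equation}\label{eq:FH}
r(K_s^{(3)},\St)<(2s)^{sn}\qquad(s,n\ge3).
\end{equation}
Conlon, Fox, He, Mubayi, Suk and Verstra\"ete \cite{CFHMSV} showed that $r(K_5^{(3)},\St)=2^{\Theta(n)}$, while $r(K_4^{(3)},\St)$ lies between $2^{\Omega(\log^2n)}$ and $2^{O(n^{2/3}\log n)}$. They did so by translating $2$-colorable $3$-graphs into subgraphs of the grid $K_N\square K_N$. Their grid bounds give $r(H,\St)\le 2^{n^{1-\eps}}$, with $\eps=\eps(H)>0$, for every $2$-colorable $H$ and large $n$. He, Mahabaduge, Pothapragada, Rooney and Seabold \cite{HMPRS} then began to classify grid subgraphs and $3$-graphs by growth rate, and found large families with polynomial growth.

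In this paper we solve the classification problem at the opposite end of the range, for all $3$-graphs. The answer is given by the following notion.

\begin{definition}[Stratification]
A \emph{stratification} of a $3$-graph $H$ consists of a linear order on $V(H)$ and a finite binary word $w(xy)$ for each pair of vertices, such that every edge $x<y<z$ satisfies one of
\begin{align*}
\text{(L)}&\quad w(xy)=w(xz)\ \text{ and }\ w(yz)=w(xy)0,\\
\text{(R)}&\quad w(xz)=w(yz)\ \text{ and }\ w(xy)=w(xz)1.
\end{align*}
Here juxtaposition means concatenation. The two pairs with equal words are the \emph{legs} of the edge, their common vertex is its \emph{apex}, and the third pair is its \emph{base}. The \emph{depth} is the greatest length of a word used.
\end{definition}

A $2$-colorable $3$-graph with parts $A<B$ has a stratification of depth one: give the empty word to the crossing pairs, $1$ to the pairs in $A$, and $0$ to the pairs in $B$. Every linear $3$-graph also has one of depth one, since its edges can be labeled separately. On the other hand, $K_5^{(3)}$ has none (see Lemma~\ref{lem:rigid}). Write $\log_{(k)}$ for the $k$-fold iterated logarithm.

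\begin{theorem}\label{thm:main}
Let $H$ be a fixed $3$-graph with at least one edge.
\begin{enumerate}
\item[(a)] If $H$ has no stratification, then $r(H,\St)=2^{\Theta(n)}$.
\item[(b)] If $H$ has a stratification of depth $d$, then $r(H,\St)\le 2^{n/\log_{(2d+5)}n}$ for all large $n$.
\end{enumerate}
\end{theorem}

The earlier results suggest that the bound in (b) should be $2^{n^{1-\eps}}$, and that the iterated logarithm comes only from our use of Ramsey's theorem and regularity. Our second theorem shows that the number of logarithms really must grow linearly with the depth.

\begin{theorem}\label{thm:hier}
For every $d\ge3$ there is an explicit $3$-graph $H_d$ with a stratification of depth $d$ such that, for some $c_d>0$ and all large $n$,
\[
2^{c_dn/\log_{(d-2)}n}\le r(H_d,\St)\le 2^{n/\log_{(2d+5)}n}.
\]
\end{theorem}

In particular, $\log r(H,\St)$ takes infinitely many different orders of magnitude of the form $n^{1-o(1)}$. We also find that exponential growth does not require a copy of $K_4^{(3)}$, which is the hypergraph counterpart of the square in \cite{HMPRS}.

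\begin{corollary}\label{cor:sparse}
There is a $3$-graph $H$ in which any four vertices span at most two edges and $r(H,\St)=2^{\Theta(n)}$.
\end{corollary}

Theorem~\ref{thm:main} is close in spirit to the characterization of vanishing uniform Tur\'an density by Reiher, R\"odl and Schacht \cite{RRS}, and to its relatives \cite{DLLWY,LL}. We borrow from \cite{RRS} the strategy of passing to a reduced structure on classes of pairs and then choosing classes by Ramsey arguments. Those results assume a density condition, and excluding a blue star does not directly supply one: a red link may be a union of $n-1$ disjoint cliques. A separate argument is needed to produce dense links.

Section~\ref{sec:prelim} contains two regularity lemmas. Section~\ref{sec:links} produces the dense links, and Section~\ref{sec:upper} proves Theorem~\ref{thm:main}(b). Section~\ref{sec:lower} proves all the lower bounds, and Section~\ref{sec:further} lists what remains open.

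\section{Preliminaries}\label{sec:prelim}

Logarithms are to base $2$. Put $\tw_0(x)=x$ and $\tw_{j+1}(x)=2^{\tw_j(x)}$. The \emph{red link} of a vertex $v$ is the graph of pairs $xy$ with $vxy$ red, and the \emph{blue link} is defined likewise. So a blue $\St$ is a $K_n$ in a blue link. Probability spaces are finite with full support, their measures are denoted by $\mu$, and subsets carry the conditional measure.

Our first lemma is a version of the cylinder lemma of Duke, Lefmann and R\"odl \cite{DLR}. Let $X_1,\dots,X_m$ be probability spaces. Consider $s$ functions, each of the form $\phi:X_a\times X_b\times Z\to[0,1]$ with $a\ne b$ and $Z$ a probability space ($a,b,Z$ may depend on $\phi$). Given a box $\prod S_a\subseteq\prod X_a$, let $\bar\phi(z)$ be the mean of $\phi(\cdot,\cdot,z)$ on $S_a\times S_b$. The box is \emph{$\eps$-regular} if, for each $\phi$ and all $[0,1]$-valued functions $u_1,u_2,u_3$,
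\[
\Big|\E_{S_a\times S_b\times Z}\big(\phi(x,x',z)-\bar\phi(z)\big)u_1(x)u_2(x')u_3(z)\Big|\le\eps .
\]

\begin{lemma}[Cylinder lemma]\label{lem:cyl}
For $\eps,\gamma>0$, the space $\prod X_a$ can be partitioned into at most $4^{s/(\gamma\eps^2)}$ boxes so that those which are not $\eps$-regular have total measure at most $\gamma$.
\end{lemma}

\begin{proof}
Give a box the energy $\sum_\phi\E_z\bar\phi(z)^2\in[0,s]$. By multilinearity, irregularity is witnessed by indicator functions. Splitting an irregular box into at most four parts according to $u_1$ and $u_2$ raises its mean energy by more than $\eps^2$, by Cauchy--Schwarz. While the irregular boxes have measure more than $\gamma$, split all of them. This can happen at most $s/(\gamma\eps^2)$ times.
\end{proof}

\begin{definition}[Palette system]
A \emph{palette system} on an ordered set $I$ consists of a probability space $\Omega_{ij}=\Omega_{ji}$ for each pair in $I$, and a function $F_{ijl}:\Omega_{ij}\times\Omega_{il}\times\Omega_{jl}\to[0,1]$ for each unordered triple in $I$.
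\end{definition}

The next lemma is a weak hypergraph regularity lemma. We prove it because we need its bounds.

\begin{lemma}[Approximation by a palette system]\label{lem:model}
For every $h\ge3$ there is $C$ with the following property. Let $M\ge3$ and $0<\eta<1/2$, and let $G$ be a $3$-graph and $\Gamma$ a graph on the same set $V$, with $|V|\ge M$. Then there are disjoint sets $V_1,\dots,V_M$ of size at least $|V|/\tw_2((M/\eta)^C)$, partitions $\Omega_{ij}$ of $V_i\times V_j$, and functions $F_{ijl}$, as follows. Each class lies inside $\Gamma$ or is disjoint from it. Giving each class its density as its measure, we obtain a palette system such that:
\begin{enumerate}
\item[(i)] If $P$ is the union of the classes in $S\subseteq\Omega_{ij}$ and $A\subseteq V_i$, then $\big|e_P(A,V_j)-\mu(S)|A||V_j|\big|\le\eta|V_i||V_j|$.
\item[(ii)] If $E$ is a $3$-graph on at most $h$ of the indices and $S_{ij}\subseteq\Omega_{ij}$ for the pairs of these indices, then
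\[
\Big|\E_x\prod_{ijl\in E}1_G(x_ix_jx_l)\prod_{ij}1_{S_{ij}}([x_ix_j])-\E_\xi\prod_{ijl\in E}F_{ijl}(\xi_{ij},\xi_{il},\xi_{jl})\prod_{ij}1_{S_{ij}}(\xi_{ij})\Big|\le\eta .
\]
Here the $x_i\in V_i$ and $\xi_{ij}\in\Omega_{ij}$ are independent, and $[x_ix_j]$ is the class of $x_ix_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\eps=\eta/h^3$, $T=\lceil2M^3/\eps^2\rceil$, $K=2^{T+1}$, $\eps'=\eps K^{-h^2}$ and $\gamma=\eps^2/(4M^3)$. Start with disjoint sets of size $\lfloor|V|/M\rfloor$, and partition their pairs according to $\Gamma$. At all times, let $F_{ijl}$ be the density of $G$ among the triples of $V_i\times V_j\times V_l$ with three given classes (zero if there are no such triples). View $F_{ijl}$ also as a function on $V_i\times V_j\times V_l$, and define the energy to be $\sum_{ijl}\E_xF_{ijl}^2\le M^3$. Repeat the following two steps.

First apply Lemma~\ref{lem:cyl}, with $\eps'$ and $\gamma$, to $\prod V_i$ and the indicators of all classes (taking $Z$ to be a point). By convexity, the mean energy of the resulting boxes is at least the current energy. Discard the irregular boxes, and those whose measure is less than $\gamma$ divided by the number of boxes. Some remaining box has lost at most $2\gamma M^3=\eps^2/2$ in energy. Restrict to it.

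Second, look for a triple $ijl$ and sets of pairs $P_{ij},P_{il},P_{jl}$ with $|\E_x(1_G-F_{ijl})1_{P_{ij}}1_{P_{il}}1_{P_{jl}}|>\eps$. If there are none, stop. Otherwise refine the three partitions by these sets, which raises the energy by more than $\eps^2$.

There are at most $T$ refinements, so each partition always has at most $K$ classes. The sets $V_i$ are restricted at most $T+1$ times, each time to a fraction at least $\gamma4^{-M^2K/(\gamma\eps'^2)}$. This gives the bound on their sizes.

Property (i) holds because $K\eps'\le\eta$. For (ii), replace the factors $1_G$ by $F$ one at a time. Once the vertices outside a given edge are fixed, the other factors form a product of three $[0,1]$-valued functions of pairs, so each replacement costs at most $\eps$. Now expand over the at most $K^{h^2}$ assignments of classes to pairs, and replace each indicator of a class by its density, at cost $\eps'$ each. The total error is at most $\binom h3\eps+h^2K^{h^2}\eps'\le\eta$.
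\end{proof}

\section{Finding Dense Links}\label{sec:links}

The goal of this section is to make all red links locally dense, after passing to a subset and avoiding a sparse exceptional graph.

\begin{prop}\label{prop:links}
Fix $h\ge3$. Let $q$ be a sufficiently large integer, let $n\ge2^q$, and put $L=\lfloor n/q\rfloor$. Suppose that the triples of a $2^L$-set are colored with no red $K_h^{(3)}$ and no blue $\St$. Then there are a vertex set $V$ with $|V|\ge2^{L/(2h)}$ and a graph $\Gamma$ on $V$ with the following properties, where a subset of $V$ is called \emph{large} if its size is at least $2^{-\sqrt n}|V|$.
\begin{enumerate}
\item[(a)] The density of $\Gamma$ between any two disjoint large sets is at most $h2^{-\sqrt q}$.
\item[(b)] Let $v\in V$. Among any $2q^2$ disjoint large sets that avoid $v$ and its $\Gamma$-neighbors, there are two between which the red link of $v$ has density at least $q^{-9}$.
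\end{enumerate}
\end{prop}

We need two lemmas about graphs. The first uses dependent random choice (see \cite{FS}).

\begin{lemma}\label{lem:sparse}
Let $\lambda,\tau\ge1$, and let $\Gamma_1,\dots,\Gamma_s$ be $K_m$-free graphs on a set $U$ with $2^\Delta\le|U|\le2^L$, where
\[
\Delta\ge s\big(4\sqrt{\lambda mL}+(\lambda+\tau+1)\log m\big).
\]
Then there is $V\subseteq U$ with $|V|\ge2^{-\Delta}|U|$ such that each $\Gamma_i$ has density less than $2^{-\lambda}$ between any two disjoint subsets of $V$ of size at least $2^{-\tau}|V|$.
\end{lemma}

\begin{proof}
Start with $V=U$. Suppose that some $\Gamma_i$ violates the conclusion on sets $A,B$. Let $\omega\ge2$ be the clique number of $\Gamma_i[V]$, and put $r=\lfloor\omega/2\rfloor+1$, $x=\sqrt{\lambda\omega L}$ and $T=\lceil\omega L/x\rceil$. The common neighborhood in $A$ of $T$ independent random vertices of $B$ has expected size at least $2^{-\lambda T}|A|\ge2^{-x-\lambda}|A|$. The expected number of its $r$-subsets having fewer than $2^{-x}|B|$ common neighbors in $B$ is at most $2^{rL-xT}\le1$. Deleting a vertex from each, we find a set $A'$ with no such subset and with $|A'|\ge2^{-x-\lambda}|A|-1$.

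If $A'$ has no $K_r$, replace $V$ by $A'$. Otherwise replace $V$ by the common neighborhood in $B$ of a $K_r$ in $A'$. In both cases the clique number of $\Gamma_i[V]$ is at least halved. Provided $2^{-x-\lambda}|A|\ge2$, the quantity $\log|V|$ drops by at most $\tau+x+\lambda+1$.

Each graph is treated at most $\log m$ times, and its values of $x$ sum to at most $4\sqrt{\lambda mL}$. So these bounds on the drops sum to at most $\Delta$. Since $|U|\ge2^\Delta$, this also justifies the proviso at every step.
\end{proof}

The second lemma joins cliques across nearly complete pairs. We use random samples to keep track of the parts that have not yet been treated.

\begin{lemma}\label{lem:join}
Let $16\le\Delta\le L\le tm$, and let $U_1,\dots,U_t$ be disjoint nonempty vertex sets in a graph with at most $2^L$ vertices. Suppose that, for each $j$, every subset of $U_j$ of size at least $2^{-\Delta}|U_j|$ contains $K_m$. Suppose also that the density of non-edges between any two of the sets is at most $10^{-6}\Delta^4/(t^5m^2L^2)$. Then the graph contains $K_{tm}$.
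\end{lemma}

\begin{proof}
Put $R=\lceil32tmL/\Delta\rceil$ and $\gamma=\Delta^2/(36tR^2)$. Then $t\gamma\le1/2$, and the non-edge densities are at most $\gamma/(4t^2)$. Independently for each $j$, let $Y_j$ be a list of $R$ independent random vertices of $U_j$. Call $x\in U_j$ \emph{light} if it is non-adjacent to at most $\gamma R$ entries of $Y_{j+1},\dots,Y_t$. We claim that the lists can be chosen so that:
\begin{enumerate}
\item[(1)] at most $R/4$ entries of each list are not light;
\item[(2)] for each $j$ and each set $Q$ of $(j-1)m$ vertices, if the set $Z(j,Q)$ of light vertices of $U_j$ adjacent to all of $Q$ contains at least $R/4$ entries of $Y_j$, then $|Z(j,Q)|\ge2^{-\Delta/2}|U_j|$.
\end{enumerate}
The expected number of non-adjacent pairs of entries from different lists is at most $\gamma R^2/8$. Thus (1) fails with probability at most $1/2$. The set $Z(j,Q)$ is independent of $Y_j$, so (2) fails with probability at most $t\,2^{tmL}2^{R}2^{-\Delta R/8}\le t2^{-tmL}<1/2$. This proves the claim.

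We now choose mutually complete $m$-cliques $Q_j\subseteq U_j$, so that all but at most $\gamma R$ entries of $Y_{j+1},\dots,Y_t$ are adjacent to all of $Q_j$. Suppose that $Q_1,\dots,Q_{j-1}$ have been chosen, with union $Q$. At least $R-t\gamma R\ge R/2$ entries of $Y_j$ are adjacent to all of $Q$. By (1) and (2), $|Z(j,Q)|\ge2^{-\Delta/2}|U_j|$.

Classify the vertices of $Z(j,Q)$ by their sets of non-adjacent entries in the later lists. As $\log(ey)\le3\sqrt y$ for $y\ge1$, the number of classes is at most
\[
(et/\gamma)^{\gamma R}\le2^{3R\sqrt{t\gamma}}=2^{\Delta/2}.
\]
The largest class therefore contains a $K_m$, which we take as $Q_j$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:links}]
Put $\ell=L/h$, $m=\lceil L/q\rceil$ and $t=2q^2$, so that $tm\ge n$. Choose $s\le h$ as large as possible such that there are distinct vertices $v_1,\dots,v_s$, and a set $U$ of at least $2^{L-s\ell}$ other vertices, satisfying the following:
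\begin{itemize}
\item $v_av_bu$ is red whenever $a<b$ and $u\in U\cup\{v_{b+1},\dots,v_s\}$;
\item the blue link of each $v_a$ has no $K_m$ in $U$.
\end{itemize}
The value $s=0$ is possible, while $s=h$ would give a red $K_h^{(3)}$. Thus $s<h$ and $|U|\ge2^\ell$.

Let $\Gamma$ be the union of the blue links of $v_1,\dots,v_s$. Apply Lemma~\ref{lem:sparse} to these links on $U$, with $\lambda=\sqrt q$, $\tau=\sqrt n$ and $\Delta=\ell/3$. This is allowed because the lower bound required of $\Delta$ is $O_h(Lq^{-1/4}+\sqrt n\log n)$. The resulting set $V$ has the stated size and satisfies (a).

Let $v$ and $U_1,\dots,U_t$ be as in (b). A subset $U'\subseteq U_j$ of size at least $2^{-\ell/3}|U_j|$ has size at least $2^{-\ell}|U|$, since $\sqrt n\le\ell/3$. It must contain a $K_m$ of the blue link of $v$. Otherwise $v_1,\dots,v_s,v$ and $U'$ would contradict the maximality of $s$. Now apply Lemma~\ref{lem:join} to the blue link of $v$, with $\Delta=\ell/3$. This link has no $K_{tm}$, so the red density between some two of the sets exceeds $10^{-6}\Delta^4/(t^5m^2L^2)=\Omega_h(q^{-8})$.
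\end{proof}

\section{Upper Bounds via Stratification}\label{sec:upper}

Throughout this section, $H$ is a fixed $3$-graph with $h$ vertices, $e\ge1$ edges and a stratification $w$ of depth $d$. We let $q$ be a large integer and put
\[
t=2q^2,\qquad \beta=q^{-14}/2.
\]
We say that a function of $q$ has \emph{height $j$} if it is at most $\tw_j(q^C)$ for some $C=C(H)$ and all large $q$.

\begin{definition}[Dense palette system]
A palette system on $I$ is \emph{$\delta$-dense} if the following holds for every $i\in I$, every $t$-set $J\subseteq I\setminus\{i\}$, and all sets $S_j\subseteq\Omega_{ij}$ $(j\in J)$ of measure at least $\delta$: there are distinct $j,l\in J$ such that $F_{ijl}$ has mean at least $2\beta$ on $S_j\times S_l\times\Omega_{jl}$.
\end{definition}

\begin{prop}\label{prop:embed}
There are $M$ and $0<\delta\le2^{-q}$, with $M$ and $1/\delta$ of height $2d+3$, such that in every $\delta$-dense palette system on $[M]$ we can identify $V(H)$ with a subset of $[M]$ so that
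\[
\E_\xi\prod_{ijl\in E(H)}F_{ijl}(\xi_{ij},\xi_{il},\xi_{jl})\ge\delta^{h^2}.
\]
\end{prop}

The proof chooses a subset of each $\Omega_{ij}$ for each word, in order of length. The following variant of the Erd\H os--Rado argument \cite{ER} supplies one base that suits many apexes. Put $c=2^d$ and $\Phi(m)=(4/\beta)^{cm^{2t^c}}$.

\begin{lemma}\label{lem:ER}
Let $m\ge2$ and let $I$ be an ordered set with $|I|\ge\Phi(m)$. Let $\alpha$ range over a set of size at most $c$, and let $B^\alpha_{i;jl}\subseteq\Omega_{jl}$ be given for all $i<j<l$ in $I$. Suppose that, for each $\alpha$ and $i$, any $t$ indices larger than $i$ include a pair $jl$ with $\mu(B^\alpha_{i;jl})\ge\beta$. Then there is an $m$-set $I'\subseteq I$ such that, for every $\alpha$ and all $j<l$ in $I'$,
\[
\mu\Big(\bigcap_{i\in I',\,i<j}B^\alpha_{i;jl}\Big)\ge\beta2^{-|I|-1}.
\]
\end{lemma}

\begin{proof}
For fixed $\alpha,j,l$, the sets $B^\alpha_{i;jl}$ cut $\Omega_{jl}$ into at most $2^{|I|}$ atoms. Call a point \emph{typical} if its atom has measure at least $\beta2^{-|I|-1}$. The other points have total measure at most $\beta/2$.

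We choose indices $u_1>\dots>u_R$, where $R=m^{t^c}$, from a shrinking pool that starts as $I$. At step $r$, remove the largest element of the pool and call it $u_r$. Then treat each $\alpha$ and each pair $jl=u_ru_{r'}$ with $r'<r$ in turn. If at least half of the $i$ in the pool have $\mu(B^\alpha_{i;jl})<\beta$, keep only these, and call $jl$ \emph{$\alpha$-bad}. Otherwise, by averaging, some typical point lies in $B^\alpha_{i;jl}$ for at least a $\beta/4$ fraction of the $i$ in the pool. Keep only these.

Step $r$ retains at least a $(\beta/4)^{cr}$ fraction of the pool, so some index $i$ survives all $R$ steps. The hypothesis for this $i$ shows that, for each $\alpha$, the $\alpha$-bad pairs contain no $K_t$. A $K_t$-free graph on $x^t$ vertices has an independent set of size $x$. Applying this at most $c$ times gives an $m$-set $I'\subseteq\{u_1,\dots,u_R\}$ with no bad pair. Each intersection in the statement contains a typical point, and hence its whole atom.
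\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:embed}]
Put $M_d=h$ and $M_g=\Phi(\Phi(M_{g+1}))$ for $g<d$, and let $M=M_0$. If $m$ has height $j\ge1$, then $\Phi(m)$ has height $j+1$. So $M_g$ has height $2(d-g)+1$. Let $\tau_0=1$ and $\tau_g=\beta2^{-M_{g-1}-1}$ for $g\ge1$. Starting from $\sigma_d=\tau_d$, define for $g=d-1,\dots,0$
\[
\eps_g=\frac{\sigma_{g+1}\beta^e}{2e},\qquad \sigma_g=\frac{\tau_g}{2}\,4^{-2M_g^3/\eps_g^2}.
\]
By downward induction, $1/\sigma_g$ has height $2(d-g)+4$ for $g\ge1$, and $1/\sigma_0$ has height $2d+3$. Let $\delta=\min_g\sigma_g$. Then $\delta\le2^{-q}$.

We construct sets $[M]=I_0\supseteq\dots\supseteq I_d$ with $|I_g|=M_g$. For each word $v$ of length $g$ and each pair $ij$ in $I_g$, we also construct sets $S^v_{ij}\subseteq A^v_{ij}\subseteq\Omega_{ij}$ with $\mu(A^v_{ij})\ge\tau_g$ and $\mu(S^v_{ij})\ge\sigma_g$. For the empty word, let $A^v_{ij}=\Omega_{ij}$.

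Suppose that $g<d$, and that $I_g$ and the sets $A^v_{ij}$ with $|v|=g$ are known. For each such $v$, apply Lemma~\ref{lem:cyl} to $\prod_{ij}A^v_{ij}$ with $\eps_g$ and $\gamma=1/2$. The functions are the restrictions of $F_{ijl}$ to $A^v_{ij}\times A^v_{il}\times\Omega_{jl}$, for every triple in $I_g$ and every choice of its distinguished index $i$. There are at most $M_g^3$ of them. Let $\prod S^v_{ij}$ be a regular box of largest measure, so that $\mu(S^v_{ij})\ge\sigma_g$. Define
\[
f^v_{i;jl}(z)=\E_{S^v_{ij}\times S^v_{il}}F_{ijl}(\cdot,\cdot,z),\qquad B^v_{i;jl}=\{z\in\Omega_{jl}:f^v_{i;jl}(z)\ge\beta\}.
\]
If $f^v_{i;jl}$ has mean at least $2\beta$, then $\mu(B^v_{i;jl})\ge\beta$. Since the system is $\delta$-dense, the hypothesis of Lemma~\ref{lem:ER} holds for the order of $I_g$ and also for its reverse. Apply that lemma once in each direction. We get $I_{g+1}\subseteq I_g$ of size $M_{g+1}$ such that, for $j<l$ in $I_{g+1}$, the sets
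\[
A^{v0}_{jl}=\bigcap_{i\in I_{g+1},\,i<j}B^v_{i;jl},\qquad A^{v1}_{jl}=\bigcap_{i\in I_{g+1},\,i>l}B^v_{i;jl}
\]
have measure at least $\tau_{g+1}$. For words of length $d$, put $S^v_{ij}=A^v_{ij}$. This completes the construction.

Identify $V(H)$ with $I_d$, preserving the order, and choose the $\xi_{ij}\in S^{w(ij)}_{ij}$ independently. Consider an edge with apex $i$ and base $jl$, whose legs carry a word $v$ of length $g$. By (L) or (R), the point $\xi_{jl}$ lies in $B^v_{i;jl}$, so $f^v_{i;jl}(\xi_{jl})\ge\beta$.

In the product over the edges of $H$, replace each $F_{ijl}$ in turn by this $f^v_{i;jl}(\xi_{jl})$. Every other edge shares at most one pair with $ijl$. So, once the other variables are fixed, the remaining factors form a product of $[0,1]$-valued functions of $\xi_{ij}$, of $\xi_{il}$ and of $\xi_{jl}$. The base is restricted to a set of measure at least $\sigma_{g+1}$. By regularity, each replacement therefore changes the expectation by at most $\eps_g/\sigma_{g+1}=\beta^e/(2e)$. Hence the original product has mean at least $\beta^e/2\ge\delta$. Removing the conditioning on the sets $S^{w(ij)}_{ij}$ loses a factor of at most $\delta^{\binom h2}$.
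\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Let $q=\lceil\log_{(2d+5)}n\rceil$ and $L=\lfloor n/q\rfloor$. Suppose that the triples of a $2^L$-set are colored with no red $H$ and no blue $\St$. Take $V$ and $\Gamma$ from Proposition~\ref{prop:links}, and $M$ and $\delta$ from Proposition~\ref{prop:embed}. Apply Lemma~\ref{lem:model} to the red $3$-graph and $\Gamma$, with $\eta=\frac12(\delta/2)^{h^2}$.

The quantities $4|V|/(\delta|V_i|)$ have height $2d+5$. By the choice of $q$, they are at most $2^{\sqrt n}$ for large $n$. So every subset of $V_i$ of size at least $\delta|V_i|/4$ is large. Let $\Omega^*_{ij}$ be the set of classes disjoint from $\Gamma$. By Proposition~\ref{prop:links}(a), $\mu(\Omega^*_{ij})\ge1-h2^{-\sqrt q}\ge1/2$.

We claim that the palette system restricted to the sets $\Omega^*_{ij}$ is $\delta$-dense. Take $i$, $J$ and $S_j\subseteq\Omega^*_{ij}$ as in the definition. Then $\mu(S_j)\ge\delta/2$ in $\Omega_{ij}$. Let $P_j$ be the union of the classes in $S_j$. By Lemma~\ref{lem:model}(i), at most a $4\eta/\delta$ fraction of the vertices of $V_i$ have fewer than $\mu(S_j)|V_j|/2$ neighbors in $P_j$. So at least half of the vertices $x\in V_i$ have at least this many neighbors for every $j\in J$.

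For each such $x$, Proposition~\ref{prop:links}(b) applies to its $t$ neighborhoods and yields a pair $j,l\in J$. A single pair arises for at least a $1/t^2$ fraction of $V_i$. Thus a random triple of $V_i\times V_j\times V_l$ is red and has its two pairs through $V_i$ in $P_j$ and $P_l$ with probability at least
\[
\frac{q^{-9}\mu(S_j)\mu(S_l)}{4t^2}=\frac{q^{-13}}{16}\mu(S_j)\mu(S_l).
\]
By Lemma~\ref{lem:model}(ii), the mean of $F_{ijl}$ on $S_j\times S_l\times\Omega^*_{jl}$ is at least
\[
q^{-13}/16-4\eta/\delta^2-h2^{-\sqrt q}\ge q^{-14}=2\beta,
\]
as claimed.

Proposition~\ref{prop:embed} now places $H$ in $[M]$ so that $\prod F_{ijl}$ has mean at least $\delta^{h^2}$ in the restricted system. Its mean in the full system is therefore at least $(\delta/2)^{h^2}>\eta$. By Lemma~\ref{lem:model}(ii) there is a red copy of $H$, a contradiction.
\end{proof}

\section{Lower Bounds via Random Labels}\label{sec:lower}

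As in the construction for $K_5^{(3)}$ in \cite{CFHMSV}, we label the pairs at random and color each triple according to its labels. The following lemma excludes blue stars.

\begin{lemma}\label{lem:random}
Give the pairs of $[N]$ independent random labels, and let the color of a triple be determined by its vertices and its three labels. Suppose that $a$, $b$ and the label of $ab$ determine one of $K$ \emph{types of $ab$ at $a$}. Suppose also that, whenever the labels of $ab$ and $ac$ give them the same type at $a$, the triple $abc$ is red with conditional probability at least $p$. If $2\le N\le2^{pn/(6K)}$, then with positive probability there is no blue $\St$.
\end{lemma}

\begin{proof}
Put $m=\lceil n/K\rceil\ge6$. A blue $\St$ has $m$ leaves of the same type at its center. Given the labels of the pairs through the center, the colors of the $\binom m2$ triples are independent. So the probability of a blue $\St$ is at most $N^{m+1}e^{-p\binom m2}<1$.
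\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
The upper bound follows from \eqref{eq:FH}. For the lower bound, put $m=\binom{|V(H)|}2+1$ and give each pair a uniform label from $\Z_m\times\{0,1\}^m$. For a label $\alpha=(j,\alpha_1\cdots\alpha_m)$ and a bit $b$, write $\alpha*b=(j+1,\alpha_2\cdots\alpha_mb)$. Color $x<y<z$ red if $xy$ and $xz$ have the same label $\alpha$ and $yz$ has label $\alpha*0$, or if $xz$ and $yz$ have the same label $\alpha$ and $xy$ has label $\alpha*1$. Color all other triples blue.

Let the type of $ab$ at $a$ record its label and whether $a<b$. Lemma~\ref{lem:random} applies with $K=2m2^m$ and $p=1/(m2^m)$. It gives a coloring on $2^{\Omega(n)}$ vertices with no blue $\St$.

Suppose that there is a red copy of $H$. Form a digraph on its pairs, with an arc from each leg of each edge to the base of that edge. Along an arc, the first coordinate of the label increases by one modulo $m$. The digraph has fewer than $m$ vertices, so every cycle in it has equally many forward and backward arcs. We can therefore give each pair an integer rank in $[0,m)$ that increases by exactly one along each arc. Let $w(xy)$ be the suffix of the word in the label of $xy$ whose length is the rank of $xy$. With the order of $[N]$, this is a stratification of $H$, a contradiction.
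\end{proof}

For the remaining results, we consider maps from pairs to $\Z_4$, whose values we call \emph{levels}. A triple is \emph{valid} if its pairs have levels $j,j,j+1$ for some $j$. The pair of level $j+1$ is its base, and the opposite vertex is its apex. A stratification makes every edge valid, by taking word lengths modulo $4$.

Let $B(a,a';b,c,e)$ be the $3$-graph consisting of all triples that meet both $\{a,a'\}$ and $\{b,c,e\}$. This is $K_5^{(3)}$ minus an edge.

\begin{lemma}\label{lem:rigid}
If all edges of $B(a,a';b,c,e)$ are valid, then $aa'$ is the base of $aa'b$, and $a$ is the apex of $abc$, $abe$ and $ace$. Consequently, no five vertices have all their triples valid.
\end{lemma}

\begin{proof}
First take four vertices $u,x,y,z$ with all triples valid, where $xy,xz$ have level $0$ and $yz$ has level $1$. Since $uyz$ is valid, the levels of $uy$ and $uz$ are either both $0$, or are $1$ and $2$ in some order. The second option creates a triple containing levels $0$ and $2$, which is not valid. So both are $0$, and then $ux$ has level $1$. Thus, on any four vertices with all triples valid, the bases form a perfect matching.

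Apply this to the three $4$-sets containing $a$ and $a'$. Any two of them share a triple through $aa'$, so $aa'$ is a base in all of them or in none. In the latter case, each of $b,c,e$ forms a base with exactly one of $a,a'$, and no two of them choose the same one. This is impossible. So $aa'$ is a base, and hence so are $bc$, $be$ and $ce$. In a $5$-set with all triples valid, every pair could play the role of $aa'$, which is absurd.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sparse}]
Take a random $3$-graph on $h$ vertices with edge probability $1000/h$, where $h$ is large. By Lemma~\ref{lem:rigid} and averaging over $5$-sets, every assignment of levels leaves at least a tenth of all triples invalid. So the expected number of invalid edges is at least $16h^2$. By the Chernoff bound, the probability that some assignment has fewer than $8h^2$ invalid edges is at most $4^{h^2/2}e^{-2h^2}=o(1)$.

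The expected number of $4$-sets spanning at least three edges is $O(h)$. Deleting the edges in all such sets removes $o(h^2)$ edges with high probability. The remaining $3$-graph has no stratification, and Theorem~\ref{thm:main}(a) applies.
\end{proof}

We now construct the $3$-graphs of Theorem~\ref{thm:hier}. Each has three root vertices.

\begin{definition}[The $3$-graphs $H_d$]
Let $H_1(a;b,c)=B(a,a';b,c,e)$, where $a'$ and $e$ are new vertices. Obtain $H_{d+1}(a;b,c)$ from $H_1(a;b,c)$ by adding two new vertices $x,y$ and the four copies
\[
H_d(b;c,x),\qquad H_d(b;e,x),\qquad H_d(e;b,y),\qquad H_d(e;c,y).
\]
The non-root vertices of these copies are all new and distinct.
\end{definition}

\begin{lemma}\label{lem:Hd}
Fix a word $v$ and an order of $a,b,c$ in which $a$ is first or last. Put $\sigma=0$ if $a$ is first and $\sigma=1$ otherwise. Then $H_d(a;b,c)$ has a stratification of depth $|v|+d$ that extends this order and has $w(ab)=w(ac)=v$ and $w(bc)=v\sigma$.
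\end{lemma}

\begin{proof}
Place $a'$ next to $a$, and place $e$ next to $c$ so that $c$ lies between $b$ and $e$. Give the word $v$ to the pairs between $\{a,a'\}$ and $\{b,c,e\}$. Give $v\sigma$ to $bc,be,ce$, and give $v$ followed by $1-\sigma$ to $aa'$. This settles $d=1$.

For $d>1$, place $x$ and $y$ between $b$ and $c$. In each of the four copies, the first root is now extreme among the three roots, so we may apply induction with the word $v\sigma$. The only pairs lying in two of the five pieces are $bc,be,ce,bx,ey$, and they receive $v\sigma$ every time. The pieces meet only in roots, so their orders have a common extension. Pairs lying in no piece receive the empty word.
\end{proof}

The lower bound uses labels from a sequence of alphabets, each logarithmic in the size of the previous one. A base records a coordinate in which its two legs differ. This idea is the color reduction of Cole and Vishkin \cite{CV}. By encoding the labels with an error-correcting code, we ensure that a random coordinate works with constant probability.

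\begin{proof}[Proof of Theorem~\ref{thm:hier}]
The upper bound follows from Lemma~\ref{lem:Hd} and Theorem~\ref{thm:main}(b). For the lower bound, put $k=d-1$. Let $\Sigma_0$ be the set of pairs of $[2^n]$. For $0\le i<k$, put
\[
\ell_i=\lceil16\log|\Sigma_i|\rceil,\qquad \Sigma_{i+1}=\{0,1,\dots,\ell_i\}.
\]
Then $|\Sigma_1|=O(n)$ and $|\Sigma_k|=O_d(\log_{(d-2)}n)$. Fix maps $C_i:\Sigma_i\to\{0,1\}^{\ell_i}$ under which the images of distinct elements differ in at least $\ell_i/4$ coordinates. Random maps work with positive probability, since $\binom{|\Sigma_i|}2e^{-\ell_i/8}<1$.

Let $N\le2^n$. For each pair $ab$ of $[N]$, let $g_0(ab)$ be the pair $ab$ itself. Independently give it a uniform level in $\Z_4$ and symbols $g_i(ab)\in\Sigma_i$ for $1\le i\le k$. Each symbol is $0$ with probability $1/2$, and is otherwise uniform among the nonzero symbols. A triple is red if it is valid and, writing $a$ for its apex and $bc$ for its base, both of the following hold:
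\begin{enumerate}
\item[(1)] $g_k(ab)=g_k(ac)$;
\item[(2)] for each $0\le i<k$, either $g_{i+1}(bc)=0$ and $g_i(ab)=g_i(ac)$, or $g_{i+1}(bc)\ne0$ and the words $C_i(g_i(ab))$ and $C_i(g_i(ac))$ differ in coordinate $g_{i+1}(bc)$.
\end{enumerate}
All other triples are blue.

Let the type of a pair be its level together with its symbol $g_k$. Whatever the labels of $ab$ and $ac$ are, each of the $k$ conditions in (2) holds with probability at least $1/8$, independently of the others. So Lemma~\ref{lem:random} applies with $K=4|\Sigma_k|$ and $p=8^{-k}/4$. It gives a coloring with no blue $\St$ and with $\log N=\Omega_d(n/\log_{(d-2)}n)$.

We claim that, for $1\le j\le k+1$, every red copy of $H_j(a;b,c)$ satisfies
\[
g_{k+1-j}(ab)=g_{k+1-j}(ac).
\]
In any such copy, Lemma~\ref{lem:rigid} shows that $a$ is the apex of $abc$, $abe$ and $ace$. For $j=1$, the claim is therefore condition (1). Now suppose that it holds for some $j\le k$, take a red $H_{j+1}(a;b,c)$, and put $i=k-j$. The four copies of $H_j$ give
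\[
g_{i+1}(bc)=g_{i+1}(bx)=g_{i+1}(be)=g_{i+1}(ey)=g_{i+1}(ce).
\]
Suppose this common value is nonzero. Then, by (2), the three binary words $C_i(g_i(ab))$, $C_i(g_i(ac))$ and $C_i(g_i(ae))$ differ pairwise in one and the same coordinate, which is impossible. So the common value is $0$, and (2) gives $g_i(ab)=g_i(ac)$. This proves the claim.

For $j=k+1=d$, the claim says that $ab$ and $ac$ are the same pair. Hence there is no red $H_d$.
\end{proof}

\section{Further Directions}\label{sec:further}

Our results decide when $r(H,\St)$ is exponential, but they do not give the exact growth rate of a stratified $3$-graph. In particular, they do not address the conjecture of \cite{HMPRS} on polynomial growth. Three questions remain.

\begin{question}
For the worst $3$-graph of depth $d$, is the correct number of logarithms $d+O(1)$?
\end{question}

We have shown that it lies between $d-O(1)$ and $2d+O(1)$. The factor of two comes from applying Lemma~\ref{lem:ER} once in each direction.

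\begin{question}
For which $H$ is there an $\eps>0$ with $r(H,\St)\le2^{n^{1-\eps}}$ for all large $n$?
\end{question}

All $2$-colorable $3$-graphs have this property by \cite{CFHMSV}. By Theorem~\ref{thm:hier}, a stratification of depth three does not guarantee it.

\begin{question}
Does $r(H,K_n^{(3)})$ also take growth rates between $2^{n/\log_{(k)}n}$ and $2^{o(n)}$ for every $k$?
\end{question}

\end{document}
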